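\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Eu}{{\rm Eu}}
\newcommand{\Br}{{\rm B}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[A short proof of the L\^e-Greuel type formula]{A short proof of the L\^e-Greuel type formula for the Euler obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutertre and Grulha established a L\^e-Greuel type formula for two functions with isolated singularity on a complex analytic germ. We derive it from the definition of the Euler obstruction by one linear homotopy, as in Rouch\'e's theorem. The proof needs no stratified Morse theory, no sheaf theory and no induction. We also determine when the right-hand side is the intersection multiplicity with the polar curve of the regular part.
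\end{abstract}

\maketitle

\section{Introduction}

Let $f,g:(\C^n,0)\to(\C,0)$ be holomorphic germs such that $f$ and $(f,g)$ both define isolated complete intersection singularities. By the formula of L\^e \cite{Le} and Greuel \cite{Gr}, the sum of Milnor numbers $\mu(f)+\mu(f,g)$ is the intersection multiplicity of $\{f=0\}$ with the polar curve, along which $df$ and $dg$ are proportional. For a generic linear $g$ this is Teissier's lemma \cite{Te1}.

Now let $(X,0)$ be a reduced complex analytic germ of pure dimension $d$. MacPherson \cite{M} defined its local Euler obstruction $\Eu_X(0)$, and Brasselet, Massey, Parameswaran and Seade \cite{BMPS} defined the Euler obstruction $\Eu_{f,X}(0)$ of a function with isolated singularity. Dutertre and Grulha \cite{DG1,DG2} extended the L\^e-Greuel formula to the Brasselet number $\Br_{f,X}(0)=\Eu_X(0)-\Eu_{f,X}(0)$:
$$\Br_{f,X}(0)-\Br_{f,X^g}(0)=(-1)^{d-1}n_q.$$
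Here $X^g=X\cap g^{-1}(0)$, and $n_q$ counts the critical points of a Morsification of $g$ on the regular part of the Milnor fibre of $f$. We give a direct proof of this formula under the hypotheses of \cite[Theorem 6.1]{DG1} (Theorem \ref{main}). The later version \cite{DG2} also defines $\Br_{f,X}(0)$ and proves the formula when $f$ has non-isolated singularities. We do not treat that case.

In \cite{DG1} the right-hand side is printed as $(-1)^dI_{X,0}(X^f,\overline{\Gamma^q_{f,g}})$, where $\Gamma^q_{f,g}$ is the polar curve of the regular part of $X$. This needs two corrections, and the formula above, which is that of \cite[Theorem 4.4]{DG2}, includes both. First, the sign should be $(-1)^{d-1}$, as it is in the proof given in \cite{DG1}. Second, polar curves inside the singular locus can contribute to $n_q$ (Example \ref{example}). We give a necessary and sufficient condition for $n_q$ to equal this intersection multiplicity (Proposition \ref{compare}). The condition holds when $X$ has an isolated singularity and when $g$ is a generic linear form.

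The proof of Dutertre and Grulha goes through Euler characteristics of Milnor fibres. It compares them by stratified Morse theory, converts them into Euler obstructions by the formulas of \cite{BMPS} and of Ebeling and Gusein-Zade \cite{EG}, and removes the lower strata by induction. One can also apply Massey's result \cite[Theorem 4.2]{Ma1} on the hypercohomology of Milnor fibres to a characteristic complex of $X$ (see \cite{BMPS,Ma2}). That route is shorter to write down, but it rests on Morse theory for constructible sheaves and on the index theorem of Brylinski, Dubson and Kashiwara. For extensions to maps, see \cite{CMSS,LNS,Z}.

Our argument involves no Euler characteristic. Take a $1$-form $\omega$ which is a constant multiple of the radial form near $0$ and equals $df$ away from $0$. Think of the equation $\omega=\lambda\,dg$ as defining a curve in the variables $(x,\lambda)$, over a spherical shell. On this curve the zeros of $f-\delta$ count $n_q$, the zeros of $\lambda$ count $(-1)^{d-1}\Br_{f,X}(0)$, and the zeros of $g$ count $(-1)^{d-2}\Br_{f,X^g}(0)$. At each boundary point, $f-\delta$ and $\lambda g$ lie in a common open half-plane. So these two functions have the same number of zeros, and this is the formula.

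To our knowledge this homotopy is new, but the tools around it are not. The interpolation between a given form and a radial one comes from the definition of the radial index \cite{EG}. Seade, Tib\u{a}r and Verjovsky \cite{STV} computed $\Eu_{f,X}(0)$ by counting the zeros of a perturbed differential, and Zach \cite{Z} treats L\^e-Greuel numbers as obstructions on the Nash transform. Lemma \ref{arc} is a variant of an argument of Milnor \cite[\S 4]{Mi} and plays the part of the subanalytic lemma of \cite{DG1}. Lemma \ref{dimension} is a weak form of a theorem of Teissier \cite{Te2} on limits of tangent hyperplanes. We prove both lemmas.

Section 2 recalls the definitions. Sections 3 and 4 contain the auxiliary lemmas. The formula is proved in Section 5, and Section 6 compares $n_q$ with the intersection multiplicity.

\section{The Euler obstruction}

Let $X$ be a reduced analytic subset of pure dimension $d\ge1$ of a small neighborhood $U$ of $0$ in $\C^N$. We fix a complex analytic Whitney stratification $X=V_0\cup\dots\cup V_q$ with $V_0=\{0\}$ and $V_q=X_{\rm reg}\setminus\{0\}$, and we put $\Sigma=V_1\cup\dots\cup V_{q-1}$. We write $T_x$ for the tangent space at $x$ to the stratum through $x$. The closed ball, the open ball and the sphere of radius $\varepsilon$ about $0$ are $B_\varepsilon$, $\mathring B_\varepsilon$ and $S_\varepsilon$.

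A holomorphic function on $X$ and a chosen extension to $U$ are denoted by the same letter. Such a function $h$ has an \emph{isolated singularity} if, after shrinking $U$, we have $dh_{\vert T_x}\ne0$ for all $x\in X\setminus\{0\}$. We put $X^h=X\cap h^{-1}(0)$. A \emph{$1$-form} is a smooth map $U\to(\C^N)^*$, and a linear form $l$ is identified with the constant $1$-form $dl$. The radial form is $\theta=\sum_k\overline{z_k}\,dz_k$.

Let $W$ be a reduced complex space of pure dimension $n$. Let $\sigma$ be a continuous section, with compact zero set, of a complex vector bundle of rank $n$ on $W$. Its \emph{algebraic number of zeros} $Z(\sigma)$ is the value on the fundamental class of $W$ of the obstruction class of $\sigma$, that is, of the pull-back of the Thom class to $H^{2n}_c(W;\mathbb Z)$. We use the following standard properties.
\begin{enumerate}
\item[(Z1)] $Z(\sigma)$ is constant along a homotopy whose zeros stay in a compact set.
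\item[(Z2)] If the zeros lie in a finite disjoint union of open sets, then $Z(\sigma)$ is the sum of the numbers attached to the restrictions of $\sigma$ to these sets.
\item[(Z3)] A non-degenerate zero at a smooth point contributes the sign of its real Jacobian determinant. This sign is $+1$ if $\sigma$ is holomorphic.
\end{enumerate}

Let $Y\subset U$ be a reduced analytic set of pure dimension $e\ge1$. Its \emph{Nash transform} $\widetilde Y$ is the closure of $\{(x,T_xY_{\rm reg}) \mid x\in Y_{\rm reg}\}$ in the product of $U$ with the Grassmannian of $e$-planes. It is proper over $Y$. When $(x,P)\in\widetilde Y$, we call $P$ a \emph{limit plane} of $Y$ at $x$. A $1$-form $\alpha$ gives a section $(x,P)\mapsto\alpha(x)_{\vert P}$ of the dual Nash bundle, whose fibre at $(x,P)$ is $P^*$. We denote by $Z_Y(\alpha,\Omega)$ its algebraic number of zeros over an open set $\Omega\subset U$.

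In the language of $1$-forms \cite{EG}, the definitions of \cite{M} and \cite{BMPS} read:
\begin{equation}\label{def}
\Eu_Y(0)=(-1)^eZ_Y(\theta,\mathring B_\varepsilon),\qquad
\Eu_{f,Y}(0)=(-1)^eZ_Y(df,\mathring B_\varepsilon).
\end{equation}
Here $\varepsilon$ is any radius such that these two sections have no zero over $B_\varepsilon\setminus\{0\}$. The sign appears because the Hermitian identification of the Nash bundle with its dual is conjugate-linear. We set $\Br_{f,Y}(0)=\Eu_Y(0)-\Eu_{f,Y}(0)$ and, as in \cite{DG1}, $\Br_{f,\{0\}}(0)=0$.

By Whitney's condition (a), every limit plane of $X$ at $x$ contains $T_x$. So a relation between $1$-forms which holds on a limit plane also holds on $T_x$. We will use this without comment.

\section{A lemma on analytic arcs}

The following lemma will control our homotopy on the boundary.

\begin{lemma}\label{arc}
Let $g:(X,0)\to(\C,0)$ have an isolated singularity, let $\varphi:(U,0)\to(\C^r,0)$ be holomorphic and put $\alpha=\sum_k\overline{\varphi_k}\,d\varphi_k$. For $x\in X$ close to $0$ with $\varphi(x)\ne0$, and for $\lambda\in\C$, we have:
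$$\alpha=\lambda\,dg\ \hbox{ on }T_x\quad\Longrightarrow\quad\re\big(\lambda g(x)\big)>0.$$
\end{lemma}
{\it Proof.} The number $\lambda$ can only be $\langle\alpha,dg\rangle/\Vert dg\Vert^2$, computed on $T_x$, so the points where the statement fails form a subanalytic set. Suppose that they accumulate at $0$. The Curve Selection Lemma gives a real analytic arc $x(s)$, with $x(0)=0$, which for $s>0$ consists of such points and stays in one stratum. Write $\varphi(x(s))=as^m+\cdots$ with $a\ne0$ and $m\geq 1$. Evaluating $\alpha=\lambda\,dg$ on $x'(s)$ gives:
$$m\Vert a\Vert^2s^{2m-1}+\cdots=\lambda(s)\,(g\circ x)'(s).$$
Hence $g(x(s))=bs^n+\cdots$ with $b\ne0$ and $n\ge1$, and:
$$\lambda(s)\,g(x(s))=\frac mn\Vert a\Vert^2s^{2m}\big(1+O(s)\big).$$
The real part is positive for small $s>0$, a contradiction. $\hfill\Box$

\section{Limit planes and generic linear forms}

In this section we show that a generic linear perturbation moves the zeros of a $1$-form into $V_q$. Let $h$ be a holomorphic function with $dh_{\vert T_x}\ne0$ for all $x\in X\setminus\{0\}$. We do not require $h(0)=0$. The conormal space of $X$ is:
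$$\Lambda=\big\{(x,\xi)\in X\times(\C^N)^*\ \big\vert\ \xi\hbox{ vanishes on a limit plane of $X$ at }x\big\}.$$
It is the closure of the conormal bundle of $V_q$, and is analytic of pure dimension $N$. We write $\Lambda_S$ for its part over $S\subset X$. If $S$ is analytic and nowhere dense in $X$, then $\dim\Lambda_S\le N-1$.

\begin{lemma}\label{dimension}
We have $\dim\Lambda_{\Sigma\cap X^h}\le N-2$.
\end{lemma}
{\it Proof.} Let $V\subset\Sigma$ be a stratum of dimension $k$. Near a point of $V\cap X^h$, choose coordinates $(y,w)$ in a polydisc of $\C^k\times\C^{N-k}$ such that $V=\{w=0\}$ and $h=y_1$. Put $y'=(y_2,\dots,y_k)$ and write covectors as $\eta\cdot dy+\zeta\cdot dw$. By condition (a), $\Lambda_{V\cap X^h}$ is an analytic subset of
$$D=\{y_1=0,\ w=0,\ \eta=0\},$$
a connected manifold of dimension $N-1$ with coordinates $(y',\zeta)$. So we only have to rule out the inclusion $D\subset\Lambda$.

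Suppose that it holds. The normalization of $\Lambda$ is smooth in codimension one. Hence, near a general point of $D$, a branch of $\Lambda$ is parametrized holomorphically by $(s,y',\zeta)$, where $y_1=s^p$ and where $s=0$ corresponds to $D$. Outside a proper analytic set of parameters, the image lies over $V_q$. Therefore:
$$w=s^m u(y',\zeta)+O(s^{m+1}),\qquad m\ge1,\quad u\not\equiv0.$$
The vector $(0,\partial w/\partial\zeta_j)$ is tangent to $V_q$, so $(\eta,\zeta)$ vanishes on it. The coefficient of $s^m$ gives $\zeta\cdot\partial u/\partial\zeta_j=0$ for every $j$.

Now fix a general $(y',\zeta)$ and let $s\to0$. The line joining $(y,0)\in V$ to $(y,w)\in V_q$ tends to the direction $(0,u)$, and the covector $(\eta,\zeta)$ tends to $(0,\zeta)$. Condition (b) gives $\zeta\cdot u=0$. Differentiating this identity with respect to $\zeta_j$, we find $u_j=0$ for every $j$, a contradiction. $\hfill\Box$

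\begin{lemma}\label{generic}
Let $\alpha$ be a $1$-form. For almost every linear form $l$, the following statements hold for all $(x,P)\in\widetilde X$ with $x\ne0$.
\begin{enumerate}
\item[(i)] If $\alpha+l$ vanishes on $P$, then $x\in V_q$ and $h(x)\ne0$.
\item[(ii)] If $h(x)=0$ and $\alpha+l$ is a multiple of $dh$ on $P$, then $x\in V_q$.
\item[(iii)] The restrictions of $\alpha+l$ to $V_q$ and to $V_q\cap X^h$ have only non-degenerate zeros.
\end{enumerate}
\end{lemma}
{\it Proof.} If (i) fails, then $l=\xi-\alpha(x)$ with $(x,\xi)\in\Lambda_{\Sigma\cup X^h}$. If (ii) fails, then $l=\xi+\lambda\,dh(x)-\alpha(x)$ with $(x,\xi,\lambda)\in\Lambda_{\Sigma\cap X^h}\times\C$. Both parameter sets have complex dimension at most $N-1$, so their images under these smooth maps have measure zero in $(\C^N)^*$. Statement (iii) follows from Sard's theorem (parametric transversality), since linear forms span every cotangent space. $\hfill\Box$

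\section{The L\^e-Greuel type formula}

Let $f,g:(X,0)\to(\C,0)$ have an isolated singularity. For $1\le i\le q$, let $\Gamma^i_{f,g}$ be the set of points $x\in V_i$ such that $df$ and $dg$ are linearly dependent on $T_x$, and let $\Gamma$ be the union of these sets. As in \cite{DG1}, we assume that $I_{X,0}(X^f,\overline{\Gamma^i_{f,g}})<+\infty$ for all $i$. After shrinking $U$, this means that $\overline\Gamma\cap X^f\subset\{0\}$.

We apply Lemma \ref{arc} with $\varphi$ the identity and with $\varphi=f$. If $\varepsilon$ is small, then for all $x\in X\cap B_\varepsilon\setminus\{0\}$ we have:
\begin{align}
\theta=\lambda\,dg\ \hbox{ on }T_x\quad&\Longrightarrow\quad\re\big(\lambda g(x)\big)>0,\label{inner}\\
df=\lambda\,dg\ \hbox{ on }T_x\quad&\Longrightarrow\quad\re\big(\overline{f(x)}\,\lambda g(x)\big)>0.\label{outer}
\end{align}
We fix such an $\varepsilon$, and a number $\delta\ne0$ such that $\vert\delta\vert<\vert f\vert$ on the compact set $\overline\Gamma\cap S_\varepsilon$.

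\begin{theorem}\label{main}
For almost every sufficiently small linear form $l$, the restriction of $g+l$ to $V_q\cap f^{-1}(\delta)$ has finitely many critical points in $B_\varepsilon$, all of Morse type. Their number $n_q$ satisfies:
$$\Br_{f,X}(0)-\Br_{f,X^g}(0)=(-1)^{d-1}n_q.$$
\end{theorem}

Choose $0<\varepsilon'<\varepsilon$ such that $\vert f\vert<\vert\delta\vert$ on $B_{\varepsilon'}$. Choose a smooth function $\kappa$ equal to $1$ on $B_{\varepsilon'}$, with compact support in $\mathring B_\varepsilon\cap\{\vert f\vert<\vert\delta\vert\}$. We put:
$$\omega=(1-\kappa)\,df-\kappa\,\delta\,\theta,\qquad A=\{\varepsilon'<\Vert x\Vert<\varepsilon\}.$$
Thus $\omega=-\delta\theta$ on $B_{\varepsilon'}$, while $\omega=df$ near $S_\varepsilon$ and near $f^{-1}(\delta)$. The proof rests on two lemmas. The first one identifies the Brasselet numbers with numbers of zeros of $\omega$.

\begin{lemma}\label{brasselet}
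We have:
$$Z_X(\omega,A)=(-1)^{d-1}\Br_{f,X}(0),\qquad Z_{X^g}(\omega,A)=(-1)^{d-2}\Br_{f,X^g}(0).$$
\end{lemma}
{\it Proof.} If $d=1$, then $X^g\cap A$ is empty by \eqref{inner}, and the second equality reads $0=0$. If $d\ge2$, then $X^g$ has pure dimension $d-1$, and $V_q\cap X^g$ is dense in it because the other strata meet $X^g$ in dimension at most $d-2$. Moreover $dg$ vanishes on no limit plane of $X$ at a point $x\ne0$. Hence \emph{every limit plane of $X^g$ at $x\neq 0$ has the form $P\cap\ker dg$, with $(x,P)\in\widetilde X$.}

Let $Y$ be $X$ or $X^g$, of dimension $e\ge1$. Suppose that $\theta$ or $df$ vanishes on a limit plane of $Y$ at a point $x\in B_\varepsilon\setminus\{0\}$. Then this form equals $\lambda\,dg$ on $T_x$ with $\lambda g(x)=0$, which contradicts \eqref{inner} or \eqref{outer}. So \eqref{def} applies with both radii $\varepsilon$ and $\varepsilon'$.

The linear homotopy from $\omega$ to $df$ is constant on $S_\varepsilon$, and $-\delta\theta$ is joined to $\theta$ by non-zero multiples of $\theta$. By (Z1) and (Z2), we get:
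$$Z_Y(\omega,A)=Z_Y(df,\mathring B_\varepsilon)-Z_Y(\theta,\mathring B_{\varepsilon'})=(-1)^{e-1}\Br_{f,Y}(0).$$
$\hfill\Box$

Let $W$ be the set of triples $(x,P,\lambda)\in\widetilde X\times\C$ with $x\in A$. It has pure dimension $d+1$. For $t\in[0,1]$, we define a section of the bundle with fibre $P^*\oplus\C$ by:
$$\sigma_t(x,P,\lambda)=\Big((\omega-\lambda\,dg)_{\vert P}\,,\ (1-t)(f-\delta)+t\,\lambda g\Big).$$

\begin{lemma}\label{rouche}
We have $Z(\sigma_0)=Z(\sigma_1)$.
\end{lemma}
{\it Proof.} Over the compact set $\overline A$, the norm of $dg_{\vert P}$ has a positive lower bound. So $\lambda$ is bounded on the zeros of $\sigma_t$, uniformly in $t$. By (Z1), it remains to show that $\sigma_t$ has no zero over the two boundary spheres. Suppose that $\omega=\lambda\,dg$ on $P$.

If $x\in S_\varepsilon$, then $df=\lambda\,dg$ on $T_x$. Hence $x\in\Gamma$ and $\vert f(x)\vert>\vert\delta\vert$. Together with \eqref{outer}, this gives:
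$$\re\big(\overline f\,(f-\delta)\big)>0,\qquad\re\big(\overline f\,\lambda g\big)>0.$$
If $x\in S_{\varepsilon'}$, then $\theta=-(\lambda/\delta)\,dg$ on $T_x$, and $\vert f(x)\vert<\vert\delta\vert$. Together with \eqref{inner}, this gives:
$$\re\big((f-\delta)/\delta\big)<0,\qquad\re\big(\lambda g/\delta\big)<0.$$
In both cases, no convex combination of $f-\delta$ and $\lambda g$ is zero. $\hfill\Box$

\medskip
{\it Proof of Theorem \ref{main}.} We compute the two sides of Lemma \ref{rouche}. If a small linear form is added to $\omega$ or to $dg$, then $\lambda$ remains bounded on the zeros and, by compactness, no zero appears over the boundary spheres. By (Z1), this changes none of the numbers in the last two lemmas.

{\it The zeros of $\sigma_0$.} Take $l$ small and as in Lemma \ref{generic} for $\alpha=dg$ and $h=f-\delta$. Replace $g$ in $\sigma_0$ with $G=g+l$. The zeros are then given by:
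$$f(x)=\delta,\qquad df=\lambda\,dG\ \hbox{ on }P.$$
The set $f^{-1}(\delta)$ misses $B_{\varepsilon'}$, and neither $df$ nor $dG$ vanishes on a limit plane over $\overline A$. So, by (ii), the zeros correspond bijectively to the critical points of $G_{\vert V_q\cap f^{-1}(\delta)}$ in $B_\varepsilon$. By (iii), these are Morse points. Near one of them, in local coordinates $(f,v)$ on $V_q$, the section is the holomorphic map
$$(f,v,\lambda)\mapsto(1-\lambda G_f,\ -\lambda G_v,\ f-\delta),$$
where subscripts denote partial derivatives. Its Jacobian determinant at the zero is $\pm\lambda^{d-2}\det(G_{vv})\ne0$. The zeros are thus isolated, hence finite in number, and (Z3) gives:
$$Z(\sigma_0)=n_q.$$

{\it The zeros of $\sigma_1$.} Now take $l$ small and as in Lemma \ref{generic} for $\alpha=\omega$ and $h=g$, and replace $\omega$ with $\omega+l$. At a zero of $\sigma_1$ we have $\lambda=0$ or $g(x)=0$. By (i) and (ii), exactly one of these holds, and $x\in V_q$.

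The zeros with $\lambda=0$ are the zeros of $\omega+l$ on the Nash transform of $X$ over $A$. At such a point the differential of $\lambda g$ is $g(x)\,d\lambda$, with $g(x)\ne0$. So the Jacobian matrix of $\sigma_1$ is block triangular. By (iii) it is invertible, and its sign is that of the corresponding zero of $\omega+l$. These zeros contribute $Z_X(\omega,A)$.

The zeros with $g(x)=0$ correspond bijectively to the zeros of $\omega+l$ on the Nash transform of $X^g$ over $A$. This follows from (ii) and from the description of the limit planes of $X^g$ in the proof of Lemma \ref{brasselet}. In local coordinates $(g,v)$ on $V_q$, write $\omega+l=a\,dg+b\cdot dv$. After reordering its complex components, $\sigma_1$ is the map
$$(g,v,\lambda)\mapsto(\lambda g,\ b,\ a-\lambda).$$
Where $g=0$, its real Jacobian matrix is block triangular. The diagonal blocks are multiplication by $\lambda\ne0$ on $\C$, the real derivative of $b$ with respect to $v$, and multiplication by $-1$ on $\C$. The first and the last preserve orientation. The second is the Jacobian matrix of the restriction of $\omega+l$ to $V_q\cap X^g$, which is invertible by (iii). These zeros contribute $Z_{X^g}(\omega,A)$.

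Lemmas \ref{rouche} and \ref{brasselet} now give:
$$n_q=Z_X(\omega,A)+Z_{X^g}(\omega,A)=(-1)^{d-1}\big(\Br_{f,X}(0)-\Br_{f,X^g}(0)\big).$$
$\hfill\Box$

\section{Morse points and intersection multiplicities}

We keep the hypotheses of Section 5 and take $0<\vert\delta\vert\ll\varepsilon\ll1$, so that $\Gamma\cap f^{-1}(\delta)\cap B_\varepsilon$ is finite. As in \cite[Section 5]{DG1}, the number $I_{X,0}(X^f,\overline{\Gamma^q_{f,g}})$ is the sum of the Milnor numbers of $g_{\vert V_q\cap f^{-1}(\delta)}$ at its critical points in $B_\varepsilon$. In other words, the polar curve carries the multiplicities given by its Jacobian equations. Consider the following condition.
\begin{enumerate}
\item[(T)] At every point of $\Sigma\cap f^{-1}(\delta)\cap B_\varepsilon$, the forms $df$ and $dg$ are linearly independent on every limit plane of $X$.
\end{enumerate}

\begin{proposition}\label{compare}
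We have $n_q\ge I_{X,0}(X^f,\overline{\Gamma^q_{f,g}})$, with equality if and only if {\rm (T)} holds.
\end{proposition}
{\it Proof.} Consider the holomorphic map:
$$\Phi:\Lambda_{X\cap f^{-1}(\delta)}\times\C\to(\C^N)^*,\qquad\Phi(x,\xi,\lambda)=\xi+\lambda\,df(x)-dg(x).$$
Its source has pure dimension $N$. We only consider points with $x\in B_\varepsilon$. If $\Phi(x,\xi,\lambda)=l$, then $dg+l=\lambda\,df$ on a limit plane at $x$. So $\lambda$ and $\xi$ are determined by $x$ and $l$, and they are bounded when $l$ is bounded. It follows that $\Phi$ is proper, and that $\Phi^{-1}(0)$ is a finite set lying over $\Gamma\cap\mathring B_\varepsilon$. Near each point of this set, $\Phi$ is a branched covering of degree at least $1$.

By Lemma \ref{generic} (ii), the fibre over a small generic $l$ has $n_q$ points. Thus $n_q$ is the sum of these local degrees. At a point over $V_q$, the degree is the number of Morse points into which the critical point of $g_{\vert V_q\cap f^{-1}(\delta)}$ splits, which is its Milnor number. Finally, $\Phi^{-1}(0)$ has a point over $\Sigma$ exactly when (T) fails. $\hfill\Box$

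\begin{corollary}
The equality
$$\Br_{f,X}(0)-\Br_{f,X^g}(0)=(-1)^{d-1}I_{X,0}(X^f,\overline{\Gamma^q_{f,g}})$$
is equivalent to {\rm (T)}. It holds when $X$ has an isolated singularity, and when $g$ is a generic linear form.
\end{corollary}
{\it Proof.} The equivalence follows from Theorem \ref{main} and Proposition \ref{compare}. If $X$ has an isolated singularity, then $\Sigma$ is empty.

For the last assertion, let $E\subset\Sigma\times\C P^{N-1}$ be the set of pairs $(x,[l])$ such that $l$ and $df$ are dependent on some limit plane at $x$. By the proper mapping theorem, $E$ is the part over $U\setminus\{0\}$ of an analytic subset of $U\times\C P^{N-1}$. Each such $l$ has the form $\xi+\lambda\,df(x)$ with $(x,\xi)\in\Lambda_\Sigma$. So the pairs $(x,l)$ form a set of dimension at most $N$, and $\dim E\le N-1$. The fibre of $\overline E$ over $0$ therefore has dimension at most $N-2$. If $[g]$ is outside this fibre, then $(x,[g])\notin E$ for $x$ near $0$, and (T) holds. $\hfill\Box$

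The case of a generic linear form is the singular Teissier lemma, from which \cite{DG1} derives its polar and integral formulas. In general, (T) does not follow from the other hypotheses.

\begin{example}\label{example}
Let $X=\{z_1z_2=0\}\subset\C^3$, let $V_1$ be the punctured $z_3$-axis and let $V_2=X_{\rm reg}$. Take $f=z_3$ and $g=z_3+z_1^2+z_2^2$. Both functions have an isolated singularity, $\Gamma^1_{f,g}=V_1$, and $\Gamma^2_{f,g}$ is empty. So the hypotheses of Section 5 hold, and $I_{X,0}(X^f,\overline{\Gamma^2_{f,g}})=0$.

The Nash transform of $X$ consists of two disjoint planes, on which $f$ has no critical point. By \eqref{def}, $\Br_{f,X}(0)=2-0=2$. The Nash transform of $X^g$ consists of two disjoint parabolas, and $f$ has one Morse point on each. Hence $\Br_{f,X^g}(0)=2-(-2)=4$. The difference is $-2$, although the intersection multiplicity is zero. This agrees with Theorem \ref{main}: the fibre $X\cap f^{-1}(\delta)$ is a union of two lines and $g+l$ has one Morse point on each, so $n_q=2$.
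\end{example}

\end{document}
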